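\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\A}{\mc{A}}
\newcommand{\D}{\mc{D}}
\newcommand{\E}{\mc{E}}
\newcommand{\Hc}{\mc{H}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ejs}[thm]{Examples}

\begin{document}

\title{Rigidity of homotopy categories of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness of enhancements for three non-additive homotopy categories: those of simplicial commutative algebras over any commutative ring, of commutative differential graded algebras over any $\mathbb{Q}$-algebra, and of associative differential graded algebras over any field. A cocomplete $\infty$-category whose homotopy category is equivalent to one of them is equivalent to the corresponding $\infty$-category of algebras. The hypothesis is an equivalence of ordinary categories, which is not required to preserve suspensions, fiber sequences or cofiber sequences. In particular, the homotopy theory of affine derived schemes is determined by its homotopy category.
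\end{abstract}

\section*{Introduction}

A localized category usually carries structure inherited from the category in which the equivalences were inverted. Quillen \cite{Q} obtained fiber and cofiber sequences from a model structure. Rodr\'iguez Gonz\'alez \cite{R} obtained them from a simplicial descent structure, and showed that they satisfy the non-stable part of Verdier's axioms even when the category is neither additive nor pointed. Differential graded algebras, commutative or not, are among her examples. Such constructions raise the converse question: to what extent does a homotopy category determine the homotopy theory it comes from?

This question has been studied at length in the stable case. Schwede \cite{Sw} proved that the triangulated category of spectra has a unique model. Lunts and Orlov \cite{LO}, Antieau \cite{An}, and Canonaco, Neeman and Stellari \cite{CNS} proved uniqueness of enhancements for derived categories, the last authors for the derived category of any abelian category. Uniqueness fails for general triangulated categories \cite{Sl}, even in the presence of a bounded $t$-structure \cite{RSV}. In these works the triangulation is part of the data, and the uniqueness proofs rely on the agreement of fiber and cofiber sequences.

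Here we answer the question for the basic categories of non-additive homotopical algebra. Let $\A$ be the $\infty$-category associated with one of the following:
\begin{itemize}
\item[(S)] simplicial commutative algebras over a commutative ring $k$;
\item[(C)] unbounded commutative differential graded algebras over a commutative $\mathbb{Q}$-algebra $k$;
\item[(N)] unbounded associative differential graded algebras over a field $k$.
\end{itemize}

\noindent{\bf Theorem \ref{main}.} \textit{Let $\D$ be a locally small $\infty$-category with small colimits. If $Ho\D$ and $Ho\A$ are equivalent as ordinary categories, then $\D$ and $\A$ are equivalent.}

\medskip
\noindent{\bf Corollary \ref{models}.} \textit{Every model category $\mc{M}$ with $Ho\mc{M}\simeq Ho\A$ presents $\A$. In particular there are equivalences $Ho(\mc{M}^I)\simeq Ho\Fun(I,\A)$, for all small categories $I$, compatible with restriction, homotopy Kan extensions, and fiber and cofiber sequences.}

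\medskip
No compatibility is imposed on the given equivalence, and $\D$ is not assumed to be presentable. The same statement for complexes in place of algebras is false (examples \ref{sharp}). As usual for uniqueness of enhancements, we do not assert that the given equivalence itself lifts. The argument does not cover ring spectra, or the positively graded cochain algebras used in \cite{R}.

Section 1 collects the properties of cones in an arbitrary model of $Ho\A$. In section 2 we show that the suspension of a free algebra does not depend on the model. Cones formed in two models are weak colimits of the same diagram, so each maps to the other, as in Heller's comparison of triangulations \cite{He}. For the cone of the relation $ax=0$, the discrepancy is a function of $a$ that extends to the projective line, and so it is constant.

In section 3 we construct an adjunction between $\A$ and $\D$. In the unbounded cases this requires the endomorphism operad of the `underlying spectrum' functor. Related calculations for forgetful functors appear in \cite{DHL} and \cite{GL}.

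It then remains to prove that the unit of the adjunction is invertible. This is not formal, because a right adjoint between unstable categories need not preserve cofiber sequences. Section 4 treats associative algebras, by the Tannakian idea of recovering an algebra from its modules. For commutative algebras, we prove in section 5 that certain Koszul cofiber sequences are preserved. In section 6 we use the Rees construction to degenerate an arbitrary algebra to a free one, and we show that those sequences suffice.

\section{Cones in a model}

Algebras are unital, and the zero algebra is allowed. Gradings are homological, and $\pi_*X$ denotes the homotopy or homology ring of $X$. We put $\Hc=Ho\A$ and write $[X,Y]$ for its sets of morphisms. Tensor products are derived. The algebras $Y[s]$, $Y[s^{\pm1}]$ and $Y[\eps]$ are the tensor products of $Y$ with $k[s]$, $k[s^{\pm1}]$ and the dual numbers $k[\eps]$. In particular $s$ is central.

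Let $F_n$ be the free algebra on one generator of degree $n$, where $n\geq0$ in case (S) and $n\in\mathbb{Z}$ otherwise. Thus $[F_n,Y]=\pi_nY$. An \textit{operation} is a natural map $\pi_{n_1}\times\dots\times\pi_{n_r}\to\pi_n$ of functors on $\Hc$, or equivalently an element of $\pi_n(F_{n_1}\sqcup\dots\sqcup F_{n_r})$.

In cases (C) and (N), operations are graded commutative and non-commutative polynomials respectively. \textit{An operation that is additive in each variable is a multilinear polynomial.} In case (C) this follows from $f(2y)=2f(y)$. In case (N) it follows by inspecting the words of $f(y+y')$ that contain both $y$ and $y'$.

In case (S) we need only two standard facts. If $n\geq1$, the symmetric powers of exponent at least two in a free algebra on generators of degree $n$ have no homotopy in degrees $\leq n$. Also, $F_1$ is the trivial square-zero extension $k\oplus k[1]$, as it is in case (C).

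\begin{defi}
A \textit{model} of $\Hc$ is a locally small $\infty$-category $\E$ with small colimits, together with an equivalence of categories $Ho\E\simeq\Hc$.
\end{defi}

We use the equivalence to identify $Ho\E$ with $\Hc$. A coproduct in $\E$ is a coproduct in $\Hc$, so coproducts and the initial object $k$ are the same in all models. From now on $\D$ is a fixed model.

\begin{defi}
For $\alpha\in\pi_nX$, the \textit{cone} $c_\E(\alpha)$ is the pushout in $\E$ of $\alpha:F_n\to X$ along the map $F_n\to k$ that kills the generator. The \textit{suspension} $\Sigma_\E F_n$ is the cone of $0\in\pi_nk$. We put
$$\Pi^\E_n(Y)=[\Sigma_\E F_n,Y]=\pi_1(\Map_\E(F_n,Y),0).$$
\end{defi}

Every operation induces a map between the spaces $\Map_\E(F_n,Y)$, and identities between operations hold for these maps up to homotopy. Hence $\Map_\E(F_n,Y)$ is an abelian group in the homotopy category of spaces, and its fundamental group at any point is identified with $\Pi^\E_n(Y)$. Left and right multiplication make $\Pi^\E_*(Y)$ a graded $\pi_*Y$-bimodule, naturally in $Y\in\Hc$. For the standard model, $\Pi^\A_n=\pi_{n+1}$.

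\begin{lema}\label{puppe}
Let $\alpha\in\pi_nX$.\\
\textbf{a)} A map $f:X\to Y$ of $\Hc$ extends to $c_\E(\alpha)$ if and only if $f(\alpha)=0$.\\
\textbf{b)} The group $\Pi^\E_n(Y)$ acts naturally on $[c_\E(\alpha),Y]$, and the extensions of such an $f$ form one orbit. Their stabilizer is the image of
$$\alpha^*:\pi_1(\Map_\E(X,Y),f)\to\Pi^\E_n(Y).$$
\textbf{c)} If $\alpha=0$, then $c_\E(\alpha)\simeq X\sqcup\Sigma_\E F_n$ and the action is by translation.
\end{lema}

\begin{proof}
The space $\Map_\E(c_\E(\alpha),Y)$ is the fiber of $\Map_\E(X,Y)\to\Map_\E(F_n,Y)$ over $0$. Apply the homotopy sequence of this fibration.
\end{proof}

By a), the cones of $\alpha$ in any two models admit maps to each other under $X$ in $\Hc$. By b), any endomorphism of $c_\E(\alpha)$ under $X$ has the form $\omega\cdot Id$, with $\omega\in\Pi^\E_n(c_\E(\alpha))$.

\section{The suspension of a free algebra}

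The aim of this section is the following result.

\begin{thm}\label{susp}
There are natural isomorphisms of $\pi_0Y$-bimodules $\Pi^\D_n(Y)\cong\pi_{n+1}Y$. In particular, $\Sigma_\D F_n\cong F_{n+1}$.
\end{thm}

The next lemma expresses that the projective line has only constant functions.

\begin{lema}\label{line}
Let $f:G\to Y[s]$ and $g:G\to Y$ be maps of $\Hc$ that become equal in $Y[s^{\pm1}]$. Then $f$ is the composition of $g$ with $Y\to Y[s]$.
\end{lema}

\begin{proof}
The sequence $0\to k\to k[s]\oplus k[s^{-1}]\to k[s^{\pm1}]\to0$ is exact, so $Y$ is the pullback in $\A$ of $Y[s]\to Y[s^{\pm1}]\leftarrow Y[s^{-1}]$. Hence some $h:G\to Y$ has image $f$ in $[G,Y[s]]$, and the same image as $g$ in $[G,Y[s^{-1}]]$. Since $Y\to Y[s^{-1}]$ has a retraction, $h=g$.
\end{proof}

\begin{proof}[Proof of theorem \ref{susp}]
\textit{Step 1: a natural bijection.} Let $B=F_0\sqcup F_n$, with generators $a$ and $x$. Let $\E,\E'$ be the models $\A,\D$ in either order. Write $\Pi=\Pi^\E_n$, $\Pi'=\Pi^{\E'}_n$, $U=c_\E(ax)$ and $U'=c_{\E'}(ax)$.

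Pushing out along the map $B\to F_0$ that kills $x$ gives $U\to F_0\sqcup\Sigma_\E F_n$. So a pair $a\in\pi_0Y$, $\theta\in\Pi(Y)$ determines a map $\langle a,\theta\rangle:U\to Y$. By lemma \ref{puppe}, these are all the extensions of $(a,0):B\to Y$, the action is by translation on $\theta$, and
\begin{equation}\label{stab}
\langle a,\theta\rangle=\langle a,\theta'\rangle\iff\theta-\theta'\in a\,\Pi(Y).
\end{equation}
Indeed, loops in the variable $x$ contribute $a\,\Pi(Y)$ to the stabilizer. Loops in the variable $a$ contribute nothing, because the operation $a\cdot0$ is zero. We use the notation $\langle a,\theta\rangle'$ for $\E'$.

Choose maps $u:U'\to U$ and $v:U\to U'$ under $B$. By Yoneda's lemma there are natural maps $\varphi:\pi_0\times\Pi\to\Pi'$ and $\psi:\pi_0\times\Pi'\to\Pi$ such that
$$\langle a,\theta\rangle u=\langle a,\varphi(a,\theta)\rangle',\qquad\langle a,\theta'\rangle'v=\langle a,\psi(a,\theta')\rangle.$$
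Write $uv=\omega\cdot Id$, and let $\omega(a,\theta)\in\Pi(Y)$ be the image of $\omega\in\Pi(U)$ under $\langle a,\theta\rangle$. Then
\begin{equation}\label{comp}
\psi(a,\varphi(a,\theta))\equiv\theta+\omega(a,\theta)\pmod{a\,\Pi(Y)}.
\end{equation}
Given $\theta\in\Pi(Y)$, consider $\omega(s,\theta)-\omega(s,0)\in\Pi(Y[s])$. By (\ref{stab}) it vanishes in $\Pi(Y[s^{\pm1}])$. As $\Pi$ is corepresentable on $\Hc$, lemma \ref{line} shows that it is zero. Setting $s=0$ gives $\omega(0,\theta)=\omega(0,0)$.

By (\ref{comp}), $\psi(0,\varphi(0,-))$ is therefore a translation. By symmetry, so is the composition in the other order. Thus $\varphi(0,-)$ is bijective. In the commutative cases we can specialize $s$ to any $a\in\pi_0Y$, and we find in the same way that $\varphi(a,-)$ induces a bijection
\begin{equation}\label{quot}
\Pi(Y)/a\,\Pi(Y)\longrightarrow\Pi'(Y)/a\,\Pi'(Y).
\end{equation}

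\textit{Step 2: additivity.} Take $\E=\D$. Transport the structure of $\Pi^\D_n$ to $\pi_{n+1}$ along $\varphi(0,-)-\varphi(0,0)$. We obtain operations $y\oplus y'$, $a*y$ and $y*a$, which define a bimodule structure with the usual zero. If $n+1\neq0$, then $\pi_{n+1}(F_{n+1}\sqcup F_{n+1})$ is spanned by the two generators. The unit laws then give $y\oplus y'=y+y'$.

If $n+1=0$, we first adjust the bijection. The map $k[y]\to k[y][s]$ given by $y\mapsto s*y$ is counital and coassociative. So it defines an $\mathbb{N}$-grading of $k[y]$, whose positive part is $I=(y)$. The graded module $I/I^2$ is free of rank one. Hence $k$ is a finite product of rings, over each of which $I/I^2$ has a single weight $w>0$. Lift a basis of $I/I^2$ to an element $z\in I$ that is homogeneous over each factor. By graded Nakayama $z$ generates $k[y]$, so $y\mapsto z$ is an automorphism. After composing our bijection with it, we have $s*y=s^wy$ over each factor. The identity $s*(y\oplus y')=(s*y)\oplus(s*y')$ now says that the polynomial $y\oplus y'$ is linear. Again it equals $y+y'$.

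\textit{Step 3: scalars.} The operation $a*y$ is biadditive, and $1*y=y$. In case (C) it follows that $a*y=ay$. In case (N) we have $a*y=\mu ay+\mu'ya$. The coefficient of $yab$ in $(ab)*y=a*(b*y)$ shows that $\mu'=0$, and then $\mu=1$. The right action is treated symmetrically.

In case (S) we have $\pi_{n+1}(F_0\sqcup F_{n+1})=k[a]y$. Thus $a*y=g(a)y$ and $\varphi(a,y)=h(a)y$ for polynomials $g$ and $h$. By (\ref{quot}), multiplication by $h$ is an isomorphism of $k[a]$-modules $k[a]/(g)\to k[a]/(a)$. Hence $(g)=(a)$, and the linear coefficient of $g$ is a unit. Since $g(ab)=g(a)g(b)$, the coefficients of $g$ are orthogonal idempotents. Therefore $g=a$.
\end{proof}

\section{The comparison functor}

\begin{prop}\label{adj}
There is a functor $R:\D\to\A$ with a left adjoint $L$, together with natural isomorphisms $\pi_nRX\cong\pi_nX$. For $n=0$ this is an isomorphism of $k$-algebras, and for every $n$ it is $\pi_0X$-linear. In cases \emph{(C)} and \emph{(N)} these maps form an isomorphism of graded algebras.
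\end{prop}

Let $M_n=\Map_\D(F_n,-)$, regarded as a functor to pointed spaces. By theorem \ref{susp} we may fix equivalences $\Omega M_n\simeq M_{n+1}$ inducing the given isomorphisms on $\pi_0$.

Suppose that an operation vanishes when one specified variable is zero. By Yoneda's lemma it lifts to a transformation between the functors $M_n$ that is pointed in this variable. We can then \textit{loop} it in that variable. The result is again an operation, and it describes the effect of the original one on $\pi_1$. Iteration describes the effect on all higher homotopy groups. Theorem \ref{susp} says that, for $a$ of degree zero, the operations $ay$ and $ya$ loop in $y$ to $ay$ and $ya$. Consequently $\pi_jM_n(X)\cong\pi_{n+j}X$ as $\pi_0X$-bimodules.

\begin{proof}[Proof in case \emph{(S)}]
If $X$ is a discrete algebra, then $M_0(X)$ is a discrete space. Hence the full subcategory of $\D$ on the finite coproducts of copies of $F_0$ is the ordinary category $\mathrm{Poly}_k$ of finitely generated polynomial algebras.

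The $\infty$-category $\A$ consists of the product preserving presheaves of spaces on $\mathrm{Poly}_k$. A functor from $\mathrm{Poly}_k$ to $\D$ that preserves finite coproducts extends to a colimit preserving functor $L:\A\to\D$ \cite[\S\S5.5.8--5.5.9]{HTT}. For the inclusion, the right adjoint $R$ is the restricted Yoneda functor. The underlying space of $RX$ is $M_0(X)$, with the ring operations considered above, and the assertions follow.
\end{proof}

In cases (C) and (N), the functors $M_{-m}$ define a functor to spectra $O:\D\to\Sp$ with $\pi_*O(X)\cong\pi_*X$. We give $\Fun(\D,\Sp)$ the pointwise tensor product, enlarging the universe as needed.

\begin{lema}\label{operad}
For $r\geq0$, the spectrum of maps $O^{\otimes r}\to O$ has homotopy only in degree zero. Taking the effect on $\pi_0O$ identifies this group with the group of multi-additive operations $(\pi_0)^r\to\pi_0$. The map corresponding to the product induces on $\pi_p\times\pi_q$ an operation $c_{p,q}\,xy$, with $c_{p,q}\in k^\times$.
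\end{lema}

\begin{proof}
We first show that $xy$ loops in $y$ to a unit multiple of $xy$, in all degrees. Let $\ell_q(x,y)$ denote the looped operation when $x$ has degree $q$. It is biadditive, hence bilinear. If $x'$ has degree $-q$, then $x'x$ has degree zero, so
$$\ell_{-q}(x',\ell_q(x,y))=x'xy.$$
This proves the claim in case (C). In case (N), write $\ell_q(x,y)=\mu xy+\mu'yx$ and $\ell_{-q}(x',z)=\nu x'z+\nu'zx'$. The identity gives $\nu\mu=1$ and $\nu\mu'=0$, as required. The same holds for right multiplication. So looping a multilinear monomial in any variable multiplies it by a unit.

If $r=0$, the spectrum in question is $O(k)$, because $k$ is initial, and the assertion is clear. Let $r\geq1$. Since $O=\operatorname{colim}_m\Sigma^{-m}\Sigma^\infty M_{-m}$, the spectrum is the inverse limit of
$$N_m=\Sigma^{rm}\operatorname{map}(\Sigma^\infty M_{-m}^{\wedge r},O).$$
By Yoneda's lemma and the stable splitting of a product, $\pi_iN_m$ is the group of operations $(\pi_{-m})^r\to\pi_{i-rm}$ that vanish when any variable does. Up to sign, the map $\pi_iN_{m+1}\to\pi_iN_m$ loops once in each variable.

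A looped operation is additive in the looped variable, being an induced map on $\pi_1$. So the transition maps land in the multilinear polynomials. For degree reasons they vanish if $i\neq0$. If $i=0$, they are bijective on multilinear polynomials, by the first paragraph. All these towers satisfy the Mittag-Leffler condition, and the Milnor sequence gives the first two assertions.

Finally, the map corresponding to the product restricts to a unit multiple of $xy$ on each $M_{-m}\wedge M_{-m}$. Looping gives the last assertion for $p,q\geq-m$.
\end{proof}

\begin{proof}[Proof of proposition \ref{adj} in cases \emph{(C)} and \emph{(N)}]
Consider the full suboperad of $\Fun(\D,\Sp)$ whose colors are the finite sums $O^{\oplus j}$. By lemma \ref{operad} it is an ordinary colored operad, namely that of natural multi-additive maps between the functors $\pi_0^{\oplus j}$.

Let $\mc{F}$ be the category of finitely generated free $k$-modules. The algebra structure of $\pi_0$ makes $V\mapsto\pi_0\otimes_kV$ a lax monoidal functor on $\mc{F}$, symmetric in case (C). By the preceding paragraph it lifts to an additive lax monoidal functor $\mc{F}\to\Fun(\D,\Sp)$ sending $k$ to $O$, again symmetric in case (C).

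We now use three standard identifications. Lax (symmetric) monoidal functors $\mc{F}\to\Sp$ are (commutative) algebras for Day convolution \cite[\S2.2.6]{HA}. The additive functors form a symmetric monoidal localization of $\Fun(\mc{F},\Sp)$, which is the derived $\infty$-category of $k$ because $\mc{F}\simeq\mc{F}^{op}$. Lastly, associative algebras in that category are presented by differential graded algebras, and so are commutative algebras when $k$ is a $\mathbb{Q}$-algebra \cite[\S7.1.4]{HA}. We obtain $R:\D\to\A$ with underlying spectrum $O$ and with $\pi_0RX=\pi_0X$ as $k$-algebras.

By associativity, the units $c_{p,q}$ form a $2$-cocycle on $\mathbb{Z}$. As $H^2(\mathbb{Z},k^\times)=0$, the isomorphisms $\pi_nRX\cong\pi_nX$ for $n\neq0$ can be rescaled to become multiplicative.

The objects $Y$ for which $\Map_\A(Y,R-)$ is corepresentable include the $F_n$. They are closed under colimits, because $\D$ is cocomplete. So they exhaust $\A$, and $L$ exists.
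\end{proof}

We identify $\pi_*RX$ with $\pi_*X$ from now on. By adjunction this identifies $LF_n$ with $F_n$. The functor $R$ is conservative, so by the triangle identities \textit{it is an equivalence as soon as the unit $\eta:Y\to RLY$ is invertible for all $Y$.}

\section{Associative algebras}

\begin{prop}\label{assoc}
In case \emph{(N)}, the unit $\eta$ is an equivalence.
\end{prop}

\begin{proof}
For a graded vector space $V$, regard $\End(V)$ as an algebra with zero differential. Recall that $[A,\End(V)]$ is the set of isomorphism classes of pairs consisting of an object $M$ of the derived category of $A$ and an isomorphism $\pi_*M\cong V$. This is the universal property of endomorphism algebras \cite[\S4.7.1]{HA}, over a field.

Every projective graded $\pi_*A$-module is the homology of an $A$-module, and every isomorphism between such homologies is realized in the derived category. Hence an action of $\pi_*A$ that makes $V$ projective is induced by exactly one element of $[A,\End(V)]$.

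Since $V$ is projective over $\End(V)$, there is a unique isomorphism $R\,\End(V)\cong\End(V)$ in $\Hc$ inducing the identity on homology. Consider also the maps
$$\End(V)\to\End(V'),\qquad\End(V)\times\End(V')\to\End(V\oplus V'),$$
given by conjugation with an isomorphism $V\cong V'$ and by block sum. Both define projective modules. By the same uniqueness, $R$ takes each of them to itself under our isomorphisms. Adjunction therefore gives bijections
\begin{equation}\label{reps}
[Y,\End(V)]\cong[LY,\End(V)]
\end{equation}
compatible with conjugation and block sum.

Thus, for each $Y$-module $M$, the algebra $\pi_*LY$ acts on $\pi_*M$. This action extends that of $\pi_*Y$ along $\eta$, and it respects isomorphisms and finite direct sums of modules. It then respects every morphism $f:M\to M'$, as one sees from the automorphism $\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$ of $M\oplus M'$.

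For $M=Y$ we have $\eta(y)\cdot1=y$, so $\eta$ is injective on homology. Now let $V=\pi_*LY$. Under (\ref{reps}), the regular module of the algebra $LY$ corresponds to a $Y$-module $M$ with $\pi_*M=V$, on which $\pi_*LY$ acts by left multiplication. Choose a module map $f:Y\to M$ with $f(1)=1$. It induces $\eta$ on homology. For every $z\in\pi_*LY$ we get
$$z=z\cdot f(1)=f(z\cdot1),$$
so $\eta$ is surjective on homology.
\end{proof}

\section{Koszul cofiber sequences}

In this section and the next we are in case (S) or (C), unless otherwise stated. For $a\in\pi_0X$, write $X/a=c_\A(a)=X\otimes_{k[a]}k$. There is an exact sequence of $\pi_*X$-modules
$$\cdots\to\pi_{j+1}X\xrightarrow{a}\pi_{j+1}X\to\pi_{j+1}(X/a)\xrightarrow{\partial}\pi_jX\xrightarrow{a}\pi_jX\to\cdots.$$

\begin{lema}\label{coaction}
Let $\E$ be $\A$ or $\D$, and let $P=c_\E(a)$. There is a derivation $\delta$ of degree $-1$ of $\pi_*P$, with $\delta^2=0$, such that
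$$(\gamma\cdot f)(z)=f(z)+\gamma f(\delta z)$$
for all $f:P\to Y$, $\gamma\in\pi_1Y$ and $z\in\pi_*P$. If $\E=\A$, then $\delta$ is, up to sign, the composition of $\partial$ with $\pi_*X\to\pi_*P$.
\end{lema}

\begin{proof}
By theorem \ref{susp}, the action comes from a map $P\to P\sqcup F_1$. The homotopy of its target is $\pi_*P\oplus e\,\pi_*P$, where $e$ is the generator of $F_1$ and $e^2=0$. By the unit law the map has the form $z\mapsto z+e\,\delta z$. Multiplicativity says that $\delta$ is a derivation, and associativity of the action gives $\delta^2=0$.

For $\E=\A$, the map is obtained by applying $X\otimes_{k[a]}-$ to the second inclusion $k\to k\otimes_{k[a]}k=k\oplus k[1]$. The Koszul complex shows that its component $k\to k[1]$ is, up to sign, the boundary of $0\to k[a]\xrightarrow{a}k[a]\to k\to0$.
\end{proof}

Applying $R$ to the square that defines $c_\D(a)$ gives a comparison map $\kappa:RX/a\to Rc_\D(a)$.

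\begin{prop}\label{koszul}
If the annihilator of $a$ in $\pi_0X$ is contained in $a\,\pi_0X$, then $\kappa$ is an equivalence.
\end{prop}

Put $P=c_\D(a)$, $P'=X/a$ and $Q=RX/a$. Choose maps $u:P'\to P$ and $v:P\to P'$ under $X$. We denote the induced maps on homotopy by the same letters. The proposition follows from the next two lemmas, in which its hypothesis is assumed.

\begin{lema}
The composition $v\kappa:\pi_*Q\to\pi_*P\to\pi_*P'$ is bijective.
\end{lema}

\begin{proof}
This map is $\pi_0X$-linear and compatible with the maps from $\pi_*X$. So the rule $\tau(\partial y)=\partial v\kappa(y)$ defines a linear endomorphism $\tau$ of $\ker(a:\pi_jX\to\pi_jX)$. By the five lemma it is enough to show that $\tau$ is bijective. We will find $\lambda\in k$ with $\lambda\tau=Id$.

Let $a,\xi$ be the generators of $F_0\sqcup F_j$, and put $U=c_\A(a\xi)$. Then $U/a\simeq F_j\sqcup F_{j+1}$, with generators $\xi,\zeta$ such that $\partial\zeta=\xi$. By the $\pi_0$-linearity in proposition \ref{adj}, the relation $a\xi=0$ holds in the algebra $LU$. So there is a map $w:U\to LU$ of $\Hc$ that preserves $a$ and $\xi$. The composition
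$$U\xrightarrow{w}LU\to L(U/a)\cong F_j\sqcup F_{j+1}$$
kills $a$. Extend it to $U/a$, and let $\varphi(\xi,\zeta)\in\pi_{j+1}(F_j\sqcup F_{j+1})$ be the image of $\zeta$. These choices do not depend on $X$.

Let $x\in\pi_jX$ satisfy $ax=0$. Choose $g:U\to RX$ sending $(a,\xi)$ to $(a,x)$. The induced map $U/a\to Q$ sends $\zeta$ to an element $y$ with $\partial y=x$. Let $\hat g:LU\to X$ be adjoint to $g$. The composition of $\hat gw:U\to X$ with $X\to P'$ has two extensions to $U/a$. The first is induced in $\A$, and sends $\zeta$ to an element $y'$ with $\partial y'=x$. The second is
$$U/a\longrightarrow L(U/a)\longrightarrow P\xrightarrow{v}P',$$
where the middle map is adjoint to $U/a\to Q\to RP$. It sends $\zeta$ to $\varphi(x,v\kappa y)$.

By lemmas \ref{puppe} and \ref{coaction}, the two values differ by $\theta x$ for some $\theta\in\pi_1P'$. Now $\partial\theta$ annihilates $a$, so it is a multiple of $a$, and $\partial(\theta x)=\pm(\partial\theta)x=0$. Thus
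\begin{equation}\label{secondary}
x=\partial\varphi(x,v\kappa y).
\end{equation}
Let $\lambda$ be the coefficient of $\zeta$ in $\varphi$. We check that (\ref{secondary}) gives $x=\lambda\tau(x)$.

If $j\neq0,-1$, then for degree reasons $\varphi-\lambda\zeta$ lies in $\pi_{j+1}F_j$. Its value comes from $\pi_*X$ and is killed by $\partial$.

If $j=0$, then $\varphi$ is $\zeta$ times a polynomial in $\xi$. By hypothesis $x$ vanishes in $\pi_0P'$, so only the constant term contributes.

If $j=-1$, we are in case (C) and $\varphi=\sum\lambda_i\zeta^i$. For $c\in\mathbb{Q}^\times$, compose $g$ with the automorphism of $U$ that multiplies $\xi$ and the attached generator by $c$. This replaces $(x,y)$ with $(cx,cy)$. So $cx=\sum c^i\lambda_i\,\partial((v\kappa y)^i)$ for all such $c$, and we compare the coefficients of $c$.
\end{proof}

\begin{lema}
The map $v:\pi_*P\to\pi_*P'$ is injective.
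\end{lema}

\begin{proof}
Let $\delta$ and $\delta'$ be the derivations given by lemma \ref{coaction} for $P$ and $P'$. The endomorphism $vu$ acts on homotopy as $1+\theta'\delta'$, for some $\theta'\in\pi_1P'$. The hypothesis on $a$ gives $\delta'\theta'=0$, hence $(\theta'\delta')^2=0$. So $vu$ is an automorphism, and after changing $u$ we may assume that $vu=Id$.

Similarly, $uv$ acts as $1+\theta\delta$ for some $\theta\in\pi_1P$. Put $c=\delta\theta\in\pi_0P$, so that $\delta c=0$. If $vz=0$, then $z=-\theta\,\delta z$, and applying $\delta$ gives $(1+c)\delta z=0$. It is therefore enough to prove that $c$ is nilpotent.

Suppose it is not. Then $W=P[c^{-1}]$ is nonzero. Let $Y=W\sqcup F_1$, and let $0\neq e\in\pi_1Y$ be the new generator. Let $f:P\to Y$ be the canonical map, $h$ its restriction to $X$, and $f_0=fuv$. The element $z_0=uv(\theta)-\theta=\theta c$ satisfies $vz_0=0$ and $\delta z_0=c^2$. Since $uv(c)=c$, we obtain
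$$(\gamma\cdot f_0)(z_0)=\gamma c^2\qquad\text{for all }\gamma\in\pi_1Y.$$
As $c$ is invertible in $Y$, this has two consequences:\\
\textbf{i)} the stabilizer of $f_0$, for the action defined by $\D$, is zero;\\
\textbf{ii)} $f_0$ is the only extension of $h$ to $P$ that kills $z_0$.

Apply to $fu:P'\to Y$ the action of $e$ defined by $\A$. By ii), $(e\cdot fu)v=fuv$. Composing with $u$ gives $e\cdot fu=fu$. By lemma \ref{puppe}, some loop of $\Map_\A(X,Y)$ at $h$ evaluates to $e$ on $a$.

The projection $Y\to W$ kills $e$, and it has a section through which $h$ factors. Correcting our loop by a loop of $\Map_\A(X,W)$, we may assume that it lies in the fiber of $\Map_\A(X,Y)\to\Map_\A(X,W)$. It then corresponds to a map
$$d:X\longrightarrow W\times_YW\simeq W\sqcup k[\eps]$$
that lifts $X\to W$ and satisfies $d(a)=\eps$. Here the pullback is formed in $\A$, and we have used $k\times_{F_1}k\simeq k[\eps]$.

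We now transfer this loop to $\D$. The last equivalence provides a loop of $\Map_\A(k[\eps],F_1)$, based at the map that factors through $k$, which evaluates to $e$ on $\eps$. Applying $L$ gives a loop of $\Map_\D(Lk[\eps],F_1)$ that evaluates on $\eps$ to a unit multiple of $e$. Moreover $k[\eps]$ is the cone of $\eps^2$ in $\A$, and $\eps^2=0$ in $\pi_0Lk[\eps]$. So there is a map $k[\eps]\to Lk[\eps]$ in $\Hc$ that preserves $\eps$, and hence the augmentations. The composition
$$X\xrightarrow{d}W\sqcup k[\eps]\longrightarrow W\sqcup Lk[\eps]\longrightarrow W\sqcup F_1,$$
with the last map running through our loop, is a loop of $\Map_\D(X,Y)$ at $h$. Its value on $a$ is a unit multiple of $e$. This contradicts i).
\end{proof}

\section{Commutative algebras and the rigidity theorem}

\begin{defi}
For $X\in\D$ and $Z\in\A$, let $K(X,Z)$ be the cofiber of the natural map of $Z$-modules
$$RX\otimes_kZ\longrightarrow R(X\sqcup LZ).$$
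An element $t\in\pi_0Z$ is \textit{split} if $Z\to Z/t$ lifts to a map $Z\to(Z/t)[\eps]$ sending $t$ to $\eps$.
\end{defi}

Note that $K(X,k)=0$, and that $K(k,Z)$ is the cofiber of the unit $\eta$.

\begin{lema}\label{basechange}
Let $t\in\pi_0Z$. The following natural maps are equivalences:\\
\textbf{a)} $K(X,Z)[s]\to K(X,Z[s])$;\\
\textbf{b)} $K(X,Z)[t^{-1}]\to K(X,Z[t^{-1}])$;\\
\textbf{c)} $K(X,Z)\otimes_{k[t]}k\to K(X,Z/t)$, provided $t$ is split.
\end{lema}

\begin{proof}
Put $X'=X\sqcup LZ$. Since $X\sqcup L(Z[s])=X'\sqcup F_0$, part a) follows from the $\pi_0$-linearity in proposition \ref{adj}.

By adjunction, maps from $X\sqcup L(Z[t^{-1}])$ in $\Hc$ are the same as maps from $X'$ that invert $t$. So this object is $X'[t^{-1}]$, and b) follows in the same way.

For c), the object $X''=X\sqcup L(Z/t)$ is the cone in $\D$ of $t\in\pi_0X'$. So we need only verify the hypothesis of proposition \ref{koszul}. The object $Lk[\eps]=c_\D(\eps^2)$ maps to $k[\eps]$, preserving $\eps$ and hence the augmentations. Together with the splitting, this gives a lift $X'\to X''[\eps]$ of $X'\to X''$ that sends $t$ to $\eps$.

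Suppose that $tb=0$ in $\pi_0X'$, and let $b_0+b_1\eps$ be the image of $b$. Then $b_0=0$, that is, $b$ vanishes in $X''$. As $X''$ maps to $X'/t$ under $X'$, the element $b$ vanishes in $X'/t$. So it is a multiple of $t$.
\end{proof}

Suppose that $Z$ is represented by an algebra with an additional grading by $\mathbb{N}$, which we call weight. By a), the coaction $Z\to Z[s]$ induces a counital and coassociative map $K(X,Z)\to K(X,Z)[s]$ in the derived category of $k$. Its components are orthogonal idempotents, and they give a decomposition
$$K(X,Z)\simeq\bigoplus_{w\geq0}K(X,Z)_w.$$
This decomposition is natural for homogeneous maps and compatible with the action of $\pi_*Z$. If $t$ is split and homogeneous of weight one, then c) gives a long exact sequence
\begin{equation}\label{les}
\pi_iK(X,Z)_{w-1}\xrightarrow{t}\pi_iK(X,Z)_w\to\pi_iK(X,Z/t)_w\to\pi_{i-1}K(X,Z)_{w-1}\xrightarrow{t}\cdots
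\end{equation}
Indeed, it is obtained by tensoring with $tk[t]\to k[t]\to k$, and this sequence is compatible with the coaction $t\mapsto st$. Gradings by $\mathbb{N}^2$ are treated in the same way.

\begin{lema}\label{free}
If $Z$ is a coproduct of algebras $F_n$, then $K(k,Z)=0$.
\end{lema}

\begin{proof}
In case (C), the unit induces an endomorphism of the free graded algebra $\pi_*Z$ that fixes the generators, so it is bijective.

In case (S), we prove by induction on $n$ that $K(X,F_n)=0$ for every $X$. The case $n=0$ is lemma \ref{basechange} a). Assume the assertion for $n$. Applying it to $X\sqcup LZ'$ gives, naturally in $Z'$,
\begin{equation}\label{tensor}
K(X,Z'\sqcup F_n)\simeq K(X,Z')\otimes_kF_n.
\end{equation}
Consider the complex $k[t]y\to k[t]x$ with $x$ in degree $n$ and $dy=t^2x$. Let $T$ be the symmetric $k[t]$-algebra on the corresponding simplicial module. Then $T/t\simeq F_{n+1}\sqcup F_n$ and $T[t^{-1}]\simeq k[t^{\pm1}]$. Reduction modulo $t^2$ shows that $t$ is split. Give $t$, $x$ and $y$ the weights $(0,1)$, $(1,0)$ and $(1,2)$.

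Suppose that $K(X,F_{n+1})\neq0$. Grade it by giving the generator of $F_{n+1}$ weight one, and let $w$ be the least weight that occurs. By (\ref{tensor}), the part of $\pi_*K(X,T/t)$ of first weight $w$ is nonzero and is concentrated in second weight $2w$.

Let $N$ be the part of $\pi_*K(X,T)$ of first weight $w$, graded by the second weight. By (\ref{les}), $N/tN$ is concentrated in weight $2w$. As the weights are bounded below, $N$ lies in weights $\geq2w$. Again by (\ref{les}), the kernel of $t$ on $N$ lies in weight $2w-1$, so it is zero. On the other hand, lemma \ref{basechange} gives
$$K(X,T)[t^{-1}]\simeq K(X,k[t^{\pm1}])=0.$$
Hence $N=0$. By (\ref{les}), $\pi_*K(X,T/t)$ then vanishes in first weight $w$, a contradiction. This completes the induction.

Formula (\ref{tensor}) now settles finite coproducts. For an arbitrary coproduct $Z$, the object $LZ$ is the coproduct in $\Hc$ of the corresponding algebras $LF_n$. So $\pi_*Z$ and $\pi_*LZ$ are both the colimits of the homotopy groups of the finite subcoproducts, and the lemma follows.
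\end{proof}

\begin{prop}\label{comm}
In cases \emph{(S)} and \emph{(C)}, the unit $\eta$ is an equivalence.
\end{prop}

\begin{proof}
Let $Y\in\A$. We choose a free presentation of $Y$ and assign weights to its generators.

In case (C), represent $Y$ by a free graded commutative algebra on a well-ordered set of generators, such that each $dv$ involves only earlier generators. Inductively, choose integers $w(v)\geq1$ such that every monomial of $dv$ has weight at most $w(v)-2$.

In case (S), represent $Y$ by a free simplicial algebra \cite[II.4]{Q}. It is polynomial in each degree, on a set of generators closed under degeneracies. By induction on dimension, choose $w(v)\geq1$ for each non-degenerate generator $v$, such that every monomial of every face of $v$ has weight at most $w(v)-2$. Give the degeneracies of $v$ the same weight as $v$.

Let $Z\subseteq Y[t^{\pm1}]$ be the Rees algebra, generated over $k[t]$ by the elements $t^{w(v)}v$. It is free on these elements, and it is closed under the differential, respectively the simplicial operators. The powers of $t$ define an $\mathbb{N}$-grading on it, and $Z[t^{-1}]=Y[t^{\pm1}]$.

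By the choice of weights, the differentials of the generators of $Z$, respectively the faces of its non-degenerate generators, are divisible by $t^2$. Hence $Z/t$ is a coproduct of algebras $F_n$, and $Z/t^2\cong(Z/t)\otimes_kk[t]/(t^2)$. In particular, $t$ is split.

By lemma \ref{free} and (\ref{les}), $t$ acts bijectively on $\pi_*K(k,Z)$. But $t$ raises weights by one, and all weights are non-negative. Therefore $K(k,Z)=0$. Lemma \ref{basechange} b) gives $K(k,Y[t^{\pm1}])=0$. Since $Y$ is a retract of $Y[t^{\pm1}]$, we conclude that $K(k,Y)=0$.
\end{proof}

We return to all three cases. Propositions \ref{assoc} and \ref{comm} show that the conservative functor $R$ has a fully faithful left adjoint. This proves our main result.

\begin{thm}\label{main}
Let $\A$ be as in \emph{(S)}, \emph{(C)} or \emph{(N)}, and let $\D$ be a locally small $\infty$-category with small colimits. If $Ho\D$ and $Ho\A$ are equivalent as ordinary categories, then $\D$ and $\A$ are equivalent. \qed
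\end{thm}

Model categories are understood to be locally small and to have small limits and colimits.

\begin{cor}\label{models}
Every model category $\mc{M}$ with $Ho\mc{M}\simeq Ho\A$ presents $\A$. In particular there are equivalences $Ho(\mc{M}^I)\simeq Ho\Fun(I,\A)$, for all small categories $I$, compatible with restriction, homotopy Kan extensions, and fiber and cofiber sequences.
\end{cor}

\begin{proof}
The $\infty$-categorical localization $\D$ of $\mc{M}$ is locally small and has small limits and colimits. Moreover, $\Fun(I,\D)$ is the localization of $\mc{M}^I$ at the object-wise equivalences \cite[chapter 7]{Ci}. Now apply theorem \ref{main}.
\end{proof}

\begin{ejs}\label{sharp}\mbox{}\\
\indent\textbf{Affine derived schemes:} Passing to opposite categories in case (S), the $\infty$-category of affine derived schemes over $k$ is, up to equivalence, the only locally small complete $\infty$-category with its homotopy category.

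\textbf{Complexes:} Over a field, the derived category is equivalent to the category of graded vector spaces. The latter is cocomplete, so it is a model of itself, and this model is not stable. Thus the theorem fails if the multiplication is dropped.

\textbf{The homotopy category itself:} The ordinary category $\Hc$ is an $\infty$-category with homotopy category $\Hc$. It is not equivalent to $\A$, because $\Map_\A(F_0,F_1)$ is not discrete. So the hypothesis on colimits cannot be omitted.
\end{ejs}

\end{document}
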